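\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\title{Partition into Three Cliques is NP-Complete\\ in Disk Graphs and in Three-Dimensional Unit Ball Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering the vertices of a geometric intersection graph by as few cliques as possible. For unit disk graphs given with their points, the problem is polynomial for every fixed number of cliques, has a PTAS, and can be solved exactly in time $2^{O(\sqrt n)}$. Our main result is that deciding whether \emph{three} cliques suffice is NP-complete for graphs that are both disk graphs and unit ball graphs in $\R^3$, even when both realizations are given. Hence neither class admits a $(4/3-\eps)$-approximation unless $\mathrm{P}=\mathrm{NP}$, and it is NP-hard to split points in $\R^3$ into three clusters of smallest maximum diameter. Both the dimension and the number of clusters are the least possible. Hardness for a fixed number of clusters was previously known from dimension five on.

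We also consider exact algorithms. Under the Exponential Time Hypothesis, partitioning a unit ball graph into five cliques cannot be done in time $2^{o(n/\log n)}$ in $\R^3$, nor in time $2^{o(n)}$ in $\R^4$. This determines the exponent of the running time in the two remaining dimensions, up to a logarithmic factor in $\R^3$ and a constant factor in $\R^4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{unit ball graph} of a finite set of points in $\R^d$ joins two points when their distance is at most $1$. For $d=2$ it is a \emph{unit disk graph} (UDG). A \emph{disk graph} is the intersection graph of closed disks of arbitrary radii in the plane. In each case the points or disks are called a \emph{realization} of the graph. Unit ball graphs in $\R^3$ and disk graphs are the two immediate generalizations of UDGs. As models of wireless networks, the first lets the nodes leave the plane and the second lets their ranges differ.

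A clique of a unit ball graph is a set of diameter at most $1$. The following problem is therefore the graph form of a classical clustering task: split a point set into groups so that the largest diameter of a group is small.

\medskip
\noindent{\bf Minimum clique partition (MCP):} Find the least $k$ for which the vertices of a given graph can be divided into $k$ cliques.
\medskip

On UDGs the problem is NP-hard \cite{CFFP}, but there are good algorithms. Capoyleas, Rote and Woeginger \cite{CRW} proved that some optimal partition has pairwise linearly separable parts, and deduced a polynomial algorithm for every fixed $k$. For $k=3$, an optimal clustering can be found in time $O(n^2\log^2 n)$ \cite{HR}. Pirwani and Salavatipour \cite{PS} used separability to obtain a polynomial time approximation scheme (PTAS), which Dumitrescu and Pach \cite{DP} made faster. Koana, Purohit and Simonov \cite{KPS} used it to solve MCP exactly in time $2^{O(\sqrt n)}$.

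Separability fails in $\R^3$ \cite{CRW}, and Pirwani and Salavatipour close their paper by pointing out that their methods stop at the plane. It has remained unclear whether the algorithms stop there too. There were reasons for optimism. Maximum clique has an efficient PTAS and a subexponential algorithm on both disk graphs and unit ball graphs in $\R^3$ \cite{Bonamy}. Independent set, dominating set and many other problems can be solved in time $2^{O(n^{1-1/d})}$ on unit ball graphs in $\R^d$ \cite{BBKMZ}.

The known lower bounds do not decide the matter. Feder and Greene \cite{FG} proved that the optimal \emph{diameter} is hard to approximate in the plane, but with an unbounded number of clusters. Fleischmann et al.\ \cite{FKKPZ} proved hardness for three clusters in dimension $O(\log n)$. The closest result to ours is by Koana, Purohit and Simonov \cite{KPS}. They reduce $3$-coloring to clique partition in $\R^5$, and so exclude time $2^{o(n)}$ there under the Exponential Time Hypothesis (ETH). For $d=3$ and $d=4$ they exclude time $2^{o(n^{1-1/d})}$, with an unbounded number of cliques. To our knowledge, both a PTAS and a polynomial algorithm for fixed $k\ge3$ were still possible in these two dimensions and for disk graphs.

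\subsubsection*{Our Results and Techniques:}

In Section~\ref{sec:three} we prove that partition into three cliques is NP-complete for graphs that are simultaneously disk graphs and unit ball graphs in $\R^3$. So the PTAS for UDGs extends to neither class unless $\mathrm P=\mathrm{NP}$. Partition into two cliques is a bipartiteness test on the complement. Together with \cite{CRW}, this settles minimum diameter clustering for all fixed $k$ and $d$: it is polynomial if $k\le2$ or $d\le2$, and NP-hard otherwise.

In Section~\ref{sec:eth} we show that, under ETH, partition into five cliques admits no $2^{o(n/\log n)}$ algorithm in $\R^3$ and no $2^{o(n)}$ algorithm in $\R^4$. Since MCP can be solved in time $2^n n^{O(1)}$ on every graph \cite{BHK}, these bounds are nearly optimal and optimal, respectively. In particular, no algorithm in $\R^3$ runs in time $2^{O(n^{1-\eps})}$ for any $\eps>0$.

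The main obstacle is that low-dimensional geometry offers very few patterns of non-adjacency. For instance, the complement of a graph in either class never contains two disjoint odd cycles with no edge between them \cite{Bonamy}. We work with a single pattern. We place points on two opposite short arcs of a circle (the \emph{rim}), and a cluster of points on its axis (the \emph{hub}), at distance almost exactly $1$ from the rim. Small perturbations then produce any order-preserving pattern of non-edges between the hub and one arc, and any order-reversing pattern between the hub and the other. We show that a layered formula can be wound around this configuration, with its layers alternating between the two ends of each arc. A second hub, below the circle, lets the wires of the formula cross cheaply.

Perturbing points at distance exactly $1$ is the method behind the constructions in dimensions four and five in \cite{Bonamy,KPS}. Our Lemma~\ref{lem:potential} is a form of the classical staircase property of Monge arrays \cite{Hoffman}. Realizing a permutation by logarithmically many order-preserving passes is also standard; compare the layouts of subdivided graphs in \cite{DW}.

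Two non-adjacent vertices are said to \emph{conflict}. A partition into $k$ cliques is thus a proper $k$-coloring of the \emph{conflict graph}, the complement of the input. We identify the signs $+,-$ with $1,-1$, and write $n$ for the number of vertices.

\section{Hardness of Three Cliques for Disks and Unit Balls}\label{sec:three}

\begin{theorem}\label{thm:three}
It is NP-complete to decide whether a graph can be partitioned into three cliques. This holds even if the graph is given with one realization as a disk graph and another as a unit ball graph in $\R^3$, both using rational numbers of $O(\log n)$ bits.
\end{theorem}

Membership in NP is clear. For hardness, we first put a planar formula into layered form and translate it into a conflict graph. We then describe the conflicts by integer inequalities. Both realizations are read off from these inequalities.

\subsection{Planar Layered Formulas}

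Let $P$ and $Q$ be linearly ordered sets. A relation $E\subseteq P\times Q$ is \emph{increasing} if it has no two pairs $(p,q),(p',q')$ with $p<p'$ and $q>q'$. It is \emph{decreasing} if it becomes increasing when $Q$ is reversed.

A \emph{layered formula} is a CNF formula whose variables form ordered layers $V_0,\dots,V_L$ and whose clauses form ordered layers $C_1,\dots,C_L$. A clause of $C_j$ has at most two negative literals, on variables of $V_{j-1}$, and at most two positive literals, on variables of $V_j$. The formula is \emph{planar} if, for each $j$, the occurrence relations in $C_j\times V_{j-1}$ and in $C_j\times V_j$ are increasing.

We start from the following result.

\begin{theorem}[de Berg and Khosravi \cite{dBK}]\label{thm:dbk}
Satisfiability is NP-complete for CNF formulas in which each clause has at most three literals, all positive or all negative, and which are given with a crossing-free drawing of the following kind. The variables are disjoint segments of a horizontal line. Each clause is a horizontal segment joined to its variables by vertical legs. Positive and negative clauses lie on opposite sides of the line.
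\end{theorem}

\begin{lemma}\label{lem:layered}
Satisfiability of planar layered formulas is NP-hard.
\end{lemma}
\begin{proof}
Take a formula as in Theorem~\ref{thm:dbk}, and consider its negative clauses first. The initial layer consists of the original variables, from left to right. The next layer has a variable $\ell$ for every leg on the negative side, again from left to right. We add the clause $\neg x\vee\ell$ for each leg $\ell$ of a variable $x$.

Process the negative clauses in order of increasing distance from the line. When we reach a clause $c$, its legs are consecutive among the legs of unprocessed clauses, since any leg between two legs of $c$ belongs to a clause nearer to the line. If $c$ has three legs, create a layer in which the variables $\ell_1,\ell_2$ of the first two are replaced by one variable $\ell'$, with the clause $\neg\ell_1\vee\neg\ell_2\vee\ell'$. Now $c$ has at most two variables in the current layer. Create a layer in which they disappear, with the clause consisting of their negations. In both steps, every other variable $\ell$ of the current layer gets a copy $\ell'$ in the new layer, with the clause $\neg\ell\vee\ell'$. All orders are the left-to-right ones, so the formula is planar.

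Fix an assignment of the original variables. Each new variable occurs positively in exactly one clause, and it is best to set it true only when that clause forces it. Then each new variable is the conjunction of the original variables it descends from. So the assignment extends to the new formula if and only if it satisfies all negative clauses.

For the positive clauses, do the same with all signs exchanged and reverse the sequence of layers. This gives a planar layered formula whose \emph{last} layer consists of the original variables. Glue the two formulas along that layer.
\end{proof}

\subsection{The Conflict Graph}\label{sec:conflict}

A \emph{rung system} consists of a set $X$ of \emph{hub vertices} and a set of \emph{rungs}. A rung $r$ has two sets $A_r^+,A_r^-\subseteq X$, and each of its two signs may be \emph{marked}. A $2$-coloring of $X$ \emph{satisfies} $r$ under the following condition, where the empty set counts as monochromatic:
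\begin{itemize}
\item if no sign is marked, at least one of $A_r^+,A_r^-$ is monochromatic;
\item if only $\sigma$ is marked, $A_r^\sigma$ is monochromatic;
\item if both signs are marked, both sets are monochromatic and no color occurs in both.
\end{itemize}

The conflict graph of the system has the vertices of $X$, two \emph{rim vertices} $r^+,r^-$ for each rung $r$, a \emph{blocker} $b(r^\sigma)$ for each marked sign $\sigma$ of each rung $r$, and two \emph{anchors} $a_1,a_2$. Its edges are exactly the following:
\begin{itemize}
\item $r^+r^-$ for every rung $r$, and $r^\sigma x$ for every $x\in A_r^\sigma$;
\item $r^\sigma b(r^\sigma)$ for every blocker;
\item $a_1a_2$, and all pairs consisting of a blocker and a vertex of $X\cup\{a_1,a_2\}$.
\end{itemize}

\begin{lemma}\label{lem:rung}
If some sign is marked, the conflict graph is $3$-colorable if and only if some $2$-coloring of $X$ satisfies all rungs.
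\end{lemma}
\begin{proof}
We may assume that $a_1$ and $a_2$ have colors $1$ and $2$. Then every blocker has color $3$, so $X$ and the marked rim vertices use only colors $1$ and $2$. Given the colors on $X$, different rungs can be colored independently. The vertex $r^\sigma$ can take a color $i\in\{1,2\}$ exactly when $i$ does not occur on $A_r^\sigma$. Color $3$ can go to at most one of $r^+,r^-$, and only to an unmarked one. So $r^+,r^-$ can be colored exactly when $r$ is satisfied.
\end{proof}

We now turn a planar layered formula $\Phi$ into a rung system. The hub vertices form ordered layers $X_0,X_1,\dots$ and the rungs form ordered layers $R_1,R_2,\dots$. A rung $r\in R_j$ has $A_r^-\subseteq X_{j-1}$ and $A_r^+\subseteq X_j$, with one exception: there are two extra hub vertices $g^+,g^-$, and \emph{$g^\sigma$ is added to $A_r^\sigma$ for every rung $r$ in an odd layer}. We omit $g^\pm$ when we list the sets below.

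\paragraph{The reference color.} Let $X_0=\{x_0\}$, and let the same vertex $x_0$ also be the first element of $X_1$. The layer $R_1$ has two rungs. One has $A^+=\{x_0\}$, $A^-=\emptyset$ and only $+$ marked. The other has $A^-=\{x_0\}$, $A^+=\emptyset$ and only $-$ marked. They are satisfied exactly when $g^+$, $x_0$ and $g^-$ have the same color, which we call the \emph{reference color}.

Apart from $x_0$, the vertices of odd layers $X_j$ are called \emph{entries} and those of even layers are called \emph{exits}. An entry is \emph{true} if it has the reference color, and an exit is \emph{true} if it has the other color. We use five kinds of rungs. In the table, $w$ denotes an entry and $v$ an exit, and the last column states, in truth values, when the rung is satisfied.

\begin{center}
\begin{tabular}{l|c|c|c|c|l}
kind & layer & $A^-$ & $A^+$ & marked & meaning\\ \hline
link & odd & $\{v\}$ & $\{w\}$ & none & $\neg v\vee w$\\
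source & odd & $\emptyset$ & $\{w\}$ & $+$ & $w$\\
sink & odd & $\{v\}$ & $\emptyset$ & $-$ & $\neg v$\\
wire & even & $\{w\}$ & $\{v\}$ & both & $w=v$\\
gate & even & $\{w,w'\}$ & $\{v,v'\}$ & none & $w=w'$ or $v=v'$
\end{tabular}
\end{center}

\paragraph{Variables and clauses.} Number the layers $V_0,C_1,V_1,\dots,C_L,V_L$ of $\Phi$ by $i=0,\dots,2L$. The members of layer number $i$ contribute, in their order, entries to $X_{2i+1}$, exits to $X_{2i+2}$ and rungs to $R_{2i+2}$, as follows.

A variable contributes one entry, one exit and a wire between them. The common truth value of the two is the value of the variable.

A clause contributes entries $w_1<w_2<w_3$, exits $v_1<v_2<v_3$ and three rungs. In order, these are a wire between $w_1$ and $v_1$, a gate on $\{w_2,w_3\}$ and $\{v_1,v_2\}$, and a wire between $w_3$ and $v_3$. After eliminating $v_1$ and $w_3$, the three rungs say that
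\begin{equation}\label{eq:block}
w_1=v_2\quad\text{or}\quad w_2=v_3 .
\end{equation}
We call $w_1,w_2$ the \emph{inputs} and $v_2,v_3$ the \emph{outputs} of the clause. Assign the negative literals of the clause, in order, to inputs, and put a link from the exit of each such variable to its input. Assign the positive literals, in order, to outputs, and put a link from each such output to the entry of its variable. Each unassigned input gets a source, and each unassigned output gets a sink.

These links, sources and sinks make up the odd layers $R_3,R_5,\dots$. Each such layer has exactly one rung for every input, or one for every output, of a clause layer, and we order it accordingly. Since $\Phi$ is planar, for each $j$ the relations ``$x\in A_r^-$'' on $R_j\times X_{j-1}$ and ``$x\in A_r^+$'' on $R_j\times X_j$ are increasing.

\begin{lemma}\label{lem:simulate}
The rung system can be satisfied if and only if $\Phi$ can.
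\end{lemma}
\begin{proof}
Suppose all rungs are satisfied, and read off the values of the variables. If some clause were false, its links, sources and sinks would make both inputs true and both outputs false. This contradicts~\eqref{eq:block}.

Conversely, take a satisfying assignment of $\Phi$. In each clause, first set both inputs true and both outputs false, which satisfies its links, sources and sinks. Then choose a true literal of the clause and flip the input or output assigned to it. The link of that literal stays satisfied. Flipping any one of $w_1,w_2,v_2,v_3$ makes~\eqref{eq:block} hold.
\end{proof}

\subsection{Describing the Conflicts by Integers}\label{sec:integers}

We first merge all layers into a single order. An arrow denotes a layer written backwards.

\begin{obs}\label{obs:fold}
Let $E^+\subseteq\bigcup_j R_j\times X_j$ and $E^-\subseteq\bigcup_j R_j\times X_{j-1}$ be increasing for each $j$ separately. In the \emph{folded orders}
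\[
\dots,\rev{R_4},\rev{R_2},R_1,R_3,\dots\qquad\text{and}\qquad\dots,\rev{X_2},\rev{X_0},X_1,X_3,\dots
\]
the relation $E^+$ is increasing and $E^-$ is decreasing. This remains true if the first elements of $X_0$ and $X_1$ are identified.
\end{obs}
\begin{proof}
The layers $X_j$ appear in the same sequence as the layers $R_j$, and $X_j$ is reversed exactly when $R_j$ is. The layers $X_{j-1}$ appear in the opposite sequence, and exactly one of $X_{j-1},R_j$ is reversed. The two identified elements are neighbors in the folded order.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $P,Q$ be nonempty finite sets of integers, and suppose that any two elements of $Q$ differ by at least $K\ge|P|+|Q|$. For every increasing $E\subseteq P\times Q$, we can compute in polynomial time integers $\varphi(t)$ for $t\in P$ and $\psi(s)$ for $s\in Q$ such that
\[
ts+\varphi(t)+\psi(s)\ge1\ \text{ if }(t,s)\in E,\qquad ts+\varphi(t)+\psi(s)\le-1\ \text{ otherwise.}
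\]
Their absolute values are polynomially bounded in the largest absolute value in $P\cup Q$.
\end{lemma}
\begin{proof}
Write $P=\{t_1<\dots<t_p\}$ and $Q=\{s_1<\dots<s_q\}$, and view $(t_i,s_j)$ as the cell in row $i$ and column $j$. Since $E$ is increasing, it lies on a staircase $\Gamma$ from $(1,1)$ to $(p,q)$, each step of which raises one index by one. The cells of $\Gamma$ form a spanning tree of the complete bipartite graph on rows and columns. So any integers prescribed on $\Gamma$ can be written as a row term plus a column term, and these terms are alternating sums of prescribed values along tree paths.

We use this twice. Choose $F_0(i,j)=t_is_j+\alpha_i+\beta_j$ to vanish on $\Gamma$. Choose $F_1(i,j)=\alpha_i'+\beta_j'$ to equal $1$ on $E$ and $-1$ on $\Gamma\setminus E$. Every value $F_1(i,j)$ is an alternating sum along the tree path from row $i$ to column $j$, so $|F_1|\le p+q-1$.

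Let $j(i)$ be the column in which $\Gamma$ passes from row $i$ to row $i+1$. Then
\[
F_0(i+1,j)-F_0(i,j)=(t_{i+1}-t_i)(s_j-s_{j(i)}).
\]
Suppose $\Gamma$ occupies rows $i_1,\dots,i_2$ of column $j$. The difference above is at least $K$ for $i<i_1$ and at most $-K$ for $i\ge i_2$. Hence $F_0\le-K$ off $\Gamma$, and $F_0+F_1$ has the required signs everywhere.
\end{proof}

The next definition is slightly more general than we need now, so that Section~\ref{sec:eth} can reuse it. A \emph{scheme} of dimension $d\in\{3,4\}$ assigns the following data.
\begin{itemize}
\item Each rim vertex or blocker $v$ has a \emph{side} $\sigma(v)\in\{+,-\}$ and a \emph{position} $t(v)\in\Z^{d-2}$.
\item Each rim vertex $v$ also has integers $\varphi_1(v),\varphi_2(v)$.
\item Each hub vertex $x$ has a hub number $h(x)\in\{1,2\}$, a \emph{slope} $s(x)\in\Z^{d-2}$ and integers $\psi_+(x),\psi_-(x)$.
\end{itemize}
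For a hub vertex $x$ and a rim vertex $v$, put
\[
F(x,v)=\sigma(v)\ip{t(v)}{s(x)}+\varphi_{h(x)}(v)+\psi_{\sigma(v)}(x).
\]

\begin{lemma}\label{lem:scheme}
For the conflict graph of Section~\ref{sec:conflict} we can compute a scheme with $d=3$, $h\equiv1$ and polynomially bounded data, such that:
\begin{enumerate}
\item[(i)] $F(x,v)\ge1$ if $x$ and $v$ conflict, and $F(x,v)\le-1$ otherwise;
\item[(ii)] among rim vertices and blockers, two on the same side never conflict. Two on opposite sides have positions differing by $1$ if they conflict, and by at least $3$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the rungs in the folded order by consecutive nonzero integers, so that the positive numbers go to the odd layers. For rung $r$ with number $i$, put $r^+$ and $b(r^-)$ on side $+$, at positions $6i$ and $6i+2$. Put $r^-$ and $b(r^+)$ on side $-$, at positions $6i+1$ and $6i-1$. Positions on opposite sides differ by an odd number, and the difference is $1$ only for the pairs $r^+r^-$ and $r^\sigma b(r^\sigma)$. This gives (ii).

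Give the hub vertices other than $g^\pm$ the slopes $n,2n,3n,\dots$ in the folded order. By Observation~\ref{obs:fold}, for each $\sigma$ the set of pairs $(t(r^\sigma),\sigma s(x))$ with $x\in A_r^\sigma\setminus\{g^\sigma\}$ is increasing. Lemma~\ref{lem:potential} yields $\varphi_1$ on side $\sigma$, together with $\psi_\sigma$. Set $\varphi_2=0$. Now (i) holds for all $x\ne g^\pm$.

Choose integers $M>\max|\varphi_1|$ and $T\ge\max|t|$, and set
\[
s(g^\sigma)=\sigma M,\qquad\psi_\sigma(g^\sigma)=0,\qquad\psi_{-\sigma}(g^\sigma)=-M(T+1).
\]
For $v$ on side $\sigma$ we get $F(g^\sigma,v)=t(v)M+\varphi_1(v)$. This is a nonzero integer with the sign of $t(v)$, so it is positive exactly for the odd layers. For $v$ on side $-\sigma$ we get $F(g^\sigma,v)\le TM+(M-1)-M(T+1)=-1$.
\end{proof}

Given any scheme, let $W\ge1$ be an integer bounding the norms of all its data. Set
\[
\delta=\frac1{100W^2},\qquad\eta=\delta^5 .
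\]
For a rim vertex or blocker $v$ and a hub vertex $x$, define vectors $u(v),p(x)\in\R^{d-1}$ and a number $\xi(x)$ by
\[
u(v)=\sigma(v)\frac{(1,\delta t(v))}{\|(1,\delta t(v))\|},\qquad
p(x)=\Bigl(\frac{\psi_+(x)-\psi_-(x)}2,\frac{s(x)}\delta\Bigr),\qquad
\xi(x)=\frac{\psi_+(x)+\psi_-(x)}2 .
\]
Write $e_1,e_2,\dots$ for the standard basis vectors. Then $\|u(v)-\sigma(v)e_1\|\le0.01$, and each of $\|p\|$, $|\xi|$, $|\varphi_1|$, $|\varphi_2|$ is at most $200W^3\le0.02\,\delta^{-2}$.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item[(a)] For a hub vertex $x$ and a rim vertex $v$, the number $\ip{p(x)}{u(v)}+\xi(x)+\varphi_{h(x)}(v)$ is within $0.001$ of $F(x,v)$.
\item[(b)] Let $v,w$ be on opposite sides, and let $D=\|t(v)-t(w)\|$. There is a $\kappa\in[0.98D^2,D^2]$ such that, for all $a,b>0$,
\[
\|a\,u(v)-b\,u(w)\|^2=(a+b)^2-ab\,\delta^2\kappa .
\]
\end{enumerate}
\end{lemma}
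\begin{proof}
(a) If the denominator of $u(v)$ were $1$, the two numbers would be equal. Dividing by it multiplies a quantity of absolute value at most $2W^2$ by a factor in $[1-\delta^2W^2/2,\,1]$. The change is at most $\delta^2W^4=10^{-4}$.

(b) The identity holds with $\kappa=\|u(v)+u(w)\|^2/\delta^2$. The map $y\mapsto(1,y)/\|(1,y)\|$ sends segments to great-circle arcs, and its derivative has singular values between $(1+\|y\|^2)^{-1}$ and $1$. On the ball $\|y\|\le0.01$ it therefore multiplies Euclidean distances by a factor in $[0.99,1]$. Apply this to $\delta t(v)$ and $\delta t(w)$.
\end{proof}

\subsection{A Realization by Disks}

The hub vertices become nearly identical unit disks. The rim vertices and blockers become very large disks to their left and right. Take the scheme of Lemma~\ref{lem:scheme}, let $\Lambda=4/\delta^2\ge40000$, and use these disks:
\begin{center}
\begin{tabular}{l|c|c}
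vertex & center & radius\\ \hline
hub vertex $x$ & $-\eta\,p(x)$ & $1-\eta\,\xi(x)$\\
rim vertex $v$ & $(\Lambda+1)\,u(v)$ & $\Lambda-\eta\,\varphi_1(v)$\\
blocker $v$ & $(\Lambda+2)\,u(v)$ & $\Lambda$\\
$a_1,a_2$ & $(0,\pm1.6)$ & $1.5$
\end{tabular}
\end{center}
Every term containing $\eta$ has size at most $\delta^3\le10^{-6}$.

\begin{lemma}\label{lem:disks}
Two of these disks are disjoint if and only if their vertices conflict.
\end{lemma}
\begin{proof}
For a unit vector $u$, a vector $q$ and a number $N\ge1$, we have
\begin{equation}\label{eq:taylor}
0\le\|Nu+q\|-N-\ip qu\le\|q\|^2/(2N).
\end{equation}

\emph{A hub vertex $x$ and a rim vertex $v$.} By~\eqref{eq:taylor}, the distance between the centers minus the sum of the radii is within $\delta^6\le0.01\eta$ of $\eta\,(\ip{p(x)}{u(v)}+\xi(x)+\varphi_1(v))$. By Lemma~\ref{lem:estimates}(a) it has the sign of $F(x,v)$, as required.

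\emph{Two large disks on opposite sides.} Their centers are at distances $\Lambda+\lambda$ and $\Lambda+\lambda'$ from the origin, with $\lambda,\lambda'\in\{1,2\}$. If $z$ is the distance between the centers, Lemma~\ref{lem:estimates}(b) gives
\[
\frac{z^2-(2\Lambda)^2}{4\Lambda}=\lambda+\lambda'+\frac{(\lambda+\lambda')^2}{4\Lambda}-\kappa\Bigl(1+\frac\lambda\Lambda\Bigr)\Bigl(1+\frac{\lambda'}\Lambda\Bigr).
\]
The right side exceeds $0.9$ if $D=1$, and is below $-4$ if $D\ge3$. Since $z\le2\Lambda+4$, we get $z>2\Lambda+0.8$ in the first case and $z<2\Lambda-0.8$ in the second. By Lemma~\ref{lem:scheme}(ii), the disks are disjoint exactly for conflicting pairs.

\emph{The remaining pairs.} Large disks on the same side have centers less than $\Lambda$ apart, so they meet. All hub disks contain the origin and meet both anchors. They miss the blockers, which are at distance $2$ from the origin. The two anchors are disjoint. By~\eqref{eq:taylor}, the center of an anchor is at distance $1\pm0.02$ from every rim disk and $2\pm0.02$ from every blocker. So the anchors meet the former and miss the latter.
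\end{proof}

\subsection{A Realization by Unit Balls}\label{sec:balls}

We place the vertices of an arbitrary scheme in $\R^{d}=\R^{d-1}\times\R$. Define positive numbers $\rho,\gamma,\beta$ by
\[
4\rho^2(1-\delta^2)=1,\qquad\rho^2+\gamma^2=1,\qquad(\rho+0.3)^2-1.2\rho\delta^2+\beta^2=1 .
\]
They are within $0.001$ of $0.5$, $0.866$ and $0.6$, respectively. Let $\tau_1=1$ and $\tau_2=-1$. For a rim vertex $v$, a hub vertex $x$ and a blocker $b$, put
\begin{align*}
f(v)&=\Bigl(\Bigl(\rho+\eta\frac{\varphi_1(v)+\varphi_2(v)}{2\rho}\Bigr)u(v),\ \ \eta\frac{\varphi_2(v)-\varphi_1(v)}{2\gamma}\Bigr),\\
f(x)&=\Bigl(-\eta\frac{p(x)}\rho,\ \ \tau_{h(x)}\Bigl(\gamma+\eta\frac{\xi(x)}\gamma\Bigr)\Bigr),\\
f(b)&=\bigl(0.3\,u(b),\ -\beta\bigr).
\end{align*}
The terms containing $\eta$ move each point by at most $\delta^3$. Each point is within $0.01$ of its \emph{nominal position}. This is $(0.5\sigma e_1,0)$ for a rim vertex on side $\sigma$, $(0,0.866\tau_h)$ for a vertex of hub $h$, and $(0.3\sigma e_1,-0.6)$ for a blocker on side $\sigma$.

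\begin{lemma}\label{lem:balls}
\begin{enumerate}
\item[(a)] For a hub vertex $x$ and a rim vertex $v$, we have $\|f(x)-f(v)\|^2=1+2\eta\,(F(x,v)+\theta)$ with $|\theta|<0.1$.
\item[(b)] Let $v$ be a rim vertex and $w$ a rim vertex or blocker on the opposite side. Then $\|f(v)-f(w)\|^2$ is at least $1+0.4\delta^2$ if $\|t(v)-t(w)\|\le1$, and at most $1-0.4\delta^2$ if $\|t(v)-t(w)\|\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h=h(x)$. The vector $f(v)-f(x)$ is the unit vector $(\rho u,-\tau_h\gamma)$ plus a perturbation of length at most $2\delta^3$. The inner product of the two is
\[
\eta\Bigl(\frac{\varphi_1+\varphi_2}2+\ip pu-\tau_h\frac{\varphi_2-\varphi_1}2+\xi\Bigr)=\eta\,(\ip pu+\xi+\varphi_h).
\]
The squared length of the perturbation is at most $4\delta^6\le0.04\eta$. Now apply Lemma~\ref{lem:estimates}(a).

(b) Ignore the terms containing $\eta$ for a moment. By Lemma~\ref{lem:estimates}(b) and the choice of $\rho$ and $\beta$, the squared distance is $1+\rho^2\delta^2(4-\kappa)$ if $w$ is a rim vertex, and $1+0.3\rho\delta^2(4-\kappa)$ if $w$ is a blocker. In the two cases of the statement we have $4-\kappa\ge3$ and $4-\kappa\le-4.8$, so the squared distance is at least $1+0.45\delta^2$ or at most $1-0.45\delta^2$. The terms containing $\eta$ change it by at most $5\delta^3\le0.05\delta^2$.
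\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Given a planar layered formula, let $G$ be the complement of the conflict graph of Section~\ref{sec:conflict}. By Lemmas~\ref{lem:rung} and~\ref{lem:simulate}, $G$ can be partitioned into three cliques exactly when the formula is satisfiable, which is NP-hard to decide by Lemma~\ref{lem:layered}. Lemma~\ref{lem:disks} shows that $G$ is a disk graph.

For the realization in $\R^3$, apply $f$ to the scheme of Lemma~\ref{lem:scheme}, and put the anchors at $(0,\pm0.7,0.4)$. Lemma~\ref{lem:balls} gives the right adjacency for hub--rim pairs, and for rim--rim and rim--blocker pairs on opposite sides. All other pairs are decided by their nominal distances:
\begin{center}
\begin{tabular}{l|c||l|c}
adjacent pair & distance & conflicting pair & distance\\ \hline
hub--hub; rim--rim on one side & $0$ & hub--blocker & $>1.4$\\
blocker--blocker & $\le0.6$ & anchor--blocker & $>1.2$\\
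rim--blocker on one side & $<0.64$ & anchor--anchor & $1.4$\\
anchor--hub & $<0.85$ & &\\
anchor--rim & $<0.95$ & &
\end{tabular}
\end{center}

In both realizations, every comparison of distances holds with slack $\Omega(\delta^5)$, and $1/\delta$ is polynomially bounded in $n$. Every number is obtained from the scheme by a constant number of arithmetic operations and square roots. So we can round all numbers to $O(\log n)$ bits in polynomial time without changing the graph.
\end{proof}

\begin{cor}\label{cor:approx}
Assume $\mathrm P\ne\mathrm{NP}$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, MCP has no polynomial time $(4/3-\eps)$-approximation on disk graphs or on unit ball graphs in $\R^3$, even if a realization is given and an additive constant is allowed.
\item[(b)] For every fixed $k\ge3$, partitioning points in $\R^3$ into $k$ clusters of minimum maximum diameter has no polynomial algorithm and no fully polynomial approximation scheme.
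\end{enumerate}
\end{cor}
\begin{proof}
For (a), take $q$ far-apart copies of $G$. The optimum is at most $3q$ or at least $4q$, according to whether the formula is satisfiable. For (b), add $k-3$ far-away isolated points. The optimal diameter is then at most $1$ or at least $1+n^{-O(1)}$.
\end{proof}

\section{Near-Exponential Lower Bounds in Dimensions Three and Four}\label{sec:eth}

ETH states that $3$-SAT on $N$ variables cannot be solved in time $2^{o(N)}$. By the sparsification lemma \cite{IPZ}, it implies that formulas with $N$ variables and $m$ clauses cannot be decided in time $2^{o(N+m)}$.

\begin{theorem}\label{thm:eth}
Assume ETH and fix $k\ge5$. No algorithm decides whether an $n$-vertex unit ball graph can be partitioned into $k$ cliques in time $2^{o(n/\log n)}$ in $\R^3$, or in time $2^{o(n)}$ in $\R^4$. This holds even if the points are given, with rational coordinates of $O(\log n)$ bits.
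\end{theorem}

The reduction of Section~\ref{sec:three} passes through planar formulas, which costs a polynomial factor in size. We avoid this by using both hubs. Wires in the same hub must keep their order, but wires in different hubs may pass each other. One layer can thus perform a pass of radix sort. In $\R^4$ the two hubs can also see the rim in two unrelated orders, and then one layer performs any permutation.

\subsection{Routing a Formula Through Two Hubs}

We call a layered formula \emph{split} if each variable is assigned to hub $1$ or hub $2$, each clause layer carries two orders $<_1$ and $<_2$, and the following hold for each $h\in\{1,2\}$ and each sign $\sigma$.
\begin{enumerate}
\item[(S1)] A clause has at most one literal of sign $\sigma$ on a variable of hub $h$. We say that this literal fills the \emph{slot} $(h,\sigma)$ of the clause.
\item[(S2)] In each layer, the relation between clauses and the variables in their slot $(h,\sigma)$ is increasing with respect to $<_h$.
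\item[(S3)] Clauses with the same variable in slot $(h,\sigma)$ are consecutive in $<_h$.
\end{enumerate}

\begin{lemma}\label{lem:split}
Given a $3$-CNF formula with $N$ variables and $m$ clauses, let $\mu=N+m$. In polynomial time we can construct two split formulas, each satisfiable exactly when the given formula is. The first has size $O(\mu\log\mu)$, and its orders $<_1$ and $<_2$ coincide. The second has size $O(\mu)$.
\end{lemma}
\begin{proof}
By repeating literals, we may assume that each clause has exactly three occurrences of literals. Number the occurrences $o=0,\dots,3m-1$, clause by clause. The orders $<_1$ and $<_2$ coincide unless we say otherwise.

Let $V_0=\emptyset$. For each original variable $x$, in order, $V_1$ has a variable $y_x$ in hub $1$ and a variable $y_{\neg x}$ in hub $2$, and $C_1$ has the clause $y_x\vee y_{\neg x}$. The intended meaning of $y_\ell$ is that the literal $\ell$ is false. For each occurrence $o$ of a literal $\ell$, the layer $C_2$ has the clause $\neg y_\ell\vee o_2$, where $o_2$ is a new variable. These clauses are ordered according to $y_\ell$. For $j=3,\dots,J$, the layer $C_j$ has a clause $\neg o_{j-1}\vee o_j$ for each $o$. For $2\le j\le J$, the layer $V_j$ inherits the order $<_2$ of $C_j$. We arrange that $V_J$ is sorted by $o$.

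For the first formula let $B=\lceil\log_2 3m\rceil$ and $J=B+2$. For $i=0,\dots,B-1$, put $o_{i+2}$ in hub $1$ or hub $2$ according as bit $i$ of $o$ is $0$ or $1$, with bit $0$ the least significant. Order $C_{i+3}$ by listing first the clauses of the hub-$1$ variables of $V_{i+2}$ and then those of the hub-$2$ variables, each group in its order in $V_{i+2}$. This satisfies (S2). It is radix sort, so $C_J$ and $V_J$ are sorted by $o$.

For the second formula let $J=4$. Put every $o_2$ in hub $1$ and every $o_3$ in hub $2$. On $C_3$, let $<_1$ follow the order of $V_2$ and let $<_2$ be sorted by $o$. Sort $C_4$ by $o$. Again (S2) holds.

Both formulas end in the same way. For each original clause $c$, in order, let $o,o',o''$ be its occurrences. Put $o_J$ and $o''_J$ in hub $1$, and $o'_J$ in hub $2$. Add to $V_{J+1}$ a variable $c'$ in hub $1$ and a variable $c''$ in hub $2$. Add to $C_{J+1}$ the clauses
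\[
\neg o_J\vee\neg o'_J\vee c'\qquad\text{and}\qquad\neg o''_J\vee c'',
\]
and add $\neg c'\vee\neg c''$ to $C_{J+2}$. The layer $V_{J+2}$ is empty. Conditions (S1) and (S2) hold for these layers too. Only the variables $y_\ell$ can fill the same slot in several clauses, and those clauses are consecutive, so (S3) holds.

Given a satisfying assignment of the original formula, make $y_\ell$ and all copies of its occurrences true exactly when $\ell$ is false. Set $c'=o_J\wedge o'_J$ and $c''=o''_J$. This satisfies the new formula. Conversely, given a solution of the new formula, set $x$ true exactly when $y_{\neg x}$ is true. Then $y_\ell$ is true for every false literal $\ell$. A false clause $c$ would force both $c'$ and $c''$ to be true, which is impossible.
\end{proof}

\subsection{A Realization with Five Cliques}

Use the first formula of Lemma~\ref{lem:split} for $d=3$ and the second for $d=4$. For each hub $h$, apply Observation~\ref{obs:fold} to the clauses, ordered by $<_h$, and to the variables of that hub. We obtain one order on all clauses and one on all variables of hub $h$. In these orders the slots $(h,+)$ form an increasing relation, the slots $(h,-)$ form a decreasing one, and (S3) still holds.

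Next we fill each empty slot $(h,\sigma)$ with a new \emph{dummy} variable of hub $h$, used nowhere else. For $\sigma=+$, go through the clauses in order. Insert each dummy immediately after the variable in the same slot of the preceding clause, or at the start if there is no preceding clause. By (S3), every later clause has a strictly later variable in this slot, if it has one at all. So the relation stays increasing. For $\sigma=-$, do the same with the order of the variables reversed.

\paragraph{The scheme.} There are no blockers. The hub vertices are the variables, including the dummies. Each clause $c$ gives two rim vertices $c^+$ and $c^-$, on the sides indicated and with a common position. Let $i_h(c)$ be the rank of $c$ in the folded order for hub $h$. The position is $6i_1(c)=6i_2(c)$ if $d=3$, and $(6i_1(c),6i_2(c))$ if $d=4$.

Let $K$ be the total number of clauses and hub vertices. The $j$th vertex of hub $h$ has slope $jK$ if $d=3$, and $jKe_h$ if $d=4$. In both cases $\ip{t(c^\sigma)}{s(x)}=6i_h(c)\cdot jK$ for this vertex $x$. We apply Lemma~\ref{lem:potential} once for each pair $(h,\sigma)$. It gives $\varphi_h$ on side $\sigma$ and $\psi_\sigma$ on hub $h$ such that
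\begin{equation}\label{eq:slots}
F(x,c^\sigma)\ge1\ \text{ if $x$ is in slot $(h(x),\sigma)$ of $c$},\qquad F(x,c^\sigma)\le-1\ \text{ otherwise.}
\end{equation}

Let $W_0\ge1$ be an integer bounding all $|\psi_\pm|$. For each dummy $x$ in a slot $(h,\sigma)$, we now \emph{overwrite} $\psi_{-\sigma}(x)$ by $10W_0$. This affects~\eqref{eq:slots} only for pairs of such a dummy and a rim vertex on side $-\sigma$. We will see that these pairs never share a color. Define $W,\delta,\eta$ and $f$ from the resulting scheme, as in Sections~\ref{sec:integers} and~\ref{sec:balls}.

\paragraph{The anchors.} Add five points, one for each of the five colors $0$ and $(h,\sigma)$:
\[
a_0=(0.8e_2,\,0),\qquad a_{h,\sigma}=(0,\tau_h\gamma)+(1-5\eta W_0)\,(0.96\sigma e_1,\,-0.28\tau_h).
\]
The nominal position of $a_{h,\sigma}$ is $(0.96\sigma e_1,\,0.586\tau_h)$.

\begin{lemma}\label{lem:lists}
The five anchors conflict pairwise. The anchors adjacent to the other points are exactly the following:
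\begin{itemize}
\item $a_0$, $a_{1,\sigma}$ and $a_{2,\sigma}$ for a rim vertex on side $\sigma$;
\item $a_{h,+}$ and $a_{h,-}$ for a non-dummy variable of hub $h$;
\item $a_{h,\sigma}$ alone for a dummy in a slot $(h,\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
We first use nominal distances. Any two anchors are more than $1.17$ apart. A rim vertex on side $\sigma$ is less than $0.95$ from $a_0$, less than $0.75$ from $a_{h,\sigma}$, and more than $1.5$ from $a_{h,-\sigma}$. A vertex of hub $h$ is more than $1.17$ from $a_0$ and more than $1.7$ from $a_{3-h,\pm}$.

It remains to compare a vertex $x$ of hub $h$ with $a_{h,\sigma}$. The vector $f(x)-a_{h,\sigma}$ is the unit vector $(-0.96\sigma e_1,0.28\tau_h)$ plus a perturbation of length at most $2\delta^3$. Expanding as in Lemma~\ref{lem:balls}(a), we get
\[
\|f(x)-a_{h,\sigma}\|^2=1+2\eta\bigl(\alpha\,\psi_\sigma(x)-\alpha'\,\psi_{-\sigma}(x)-5W_0+\theta\bigr),
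\]
where $|\theta|<0.1$ and
\[
\alpha=\frac{0.48}\rho+\frac{0.14}\gamma\in[1.1,1.2],\qquad\alpha'=\frac{0.48}\rho-\frac{0.14}\gamma\in[0.7,0.9].
\]
If $x$ is a dummy in a slot $(h,-\sigma)$, then $\psi_\sigma(x)=10W_0$ and $|\psi_{-\sigma}(x)|\le W_0$, so the bracket is at least $5W_0$. In every other case $\psi_\sigma(x)\le W_0$ and $\psi_{-\sigma}(x)\ge-W_0$, so the bracket is at most $-2W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
In a proper $5$-coloring of the conflict graph, name each color after its anchor. Lemma~\ref{lem:lists} then gives the colors available to every other point. We list all conflicts between non-anchors that have an available color in common.

Two points in the same hub, or on the same side of the rim, are adjacent. Points in different hubs share no color. By Lemma~\ref{lem:balls}(b), rim vertices on opposite sides conflict exactly when they are $c^+$ and $c^-$ for one clause $c$, and their only common color is $0$. A dummy in a slot $(h,\sigma)$ shares no color with side $-\sigma$. For all other hub--rim pairs, Lemma~\ref{lem:balls}(a) and~\eqref{eq:slots} show that a vertex $x$ of hub $h$ conflicts with $c^\sigma$ exactly when it is in slot $(h,\sigma)$ of $c$. Their only common color is $(h,\sigma)$.

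Call a variable of hub $h$ true if it has color $(h,-)$ and false if it has color $(h,+)$. The colorings of the hubs then correspond to the truth assignments in which every dummy literal is false. Given such a coloring, $c^\sigma$ can take color $(h,\sigma)$ exactly when the literal in slot $(h,\sigma)$ of $c$ is true. One of $c^+,c^-$ may take color $0$, but not both. So the two can be colored exactly when $c$ has a true literal, and different clauses do not interact. Hence five cliques suffice if and only if the formula is satisfiable.

Every comparison used above has slack $\Omega(\delta^5)$, so we can round to $O(\log n)$ bits as before. For $k>5$, add $k-5$ far-away isolated points. The number of points is $n=O(\mu\log\mu)$ in $\R^3$ and $n=O(\mu)$ in $\R^4$. An algorithm as in the theorem would therefore decide $3$-SAT in time $2^{o(\mu)}$.
\end{proof}

\section{Concluding Remarks}

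For UDGs, separability yields a polynomial algorithm for each fixed $k$, a PTAS, and a $2^{O(\sqrt n)}$ algorithm. Under standard assumptions, none of the three extends to $\R^3$, and the first two do not extend to disks of unequal radii. These lower bounds hold with the realization given. They therefore also apply when only the graph is given, and to the weighted problem of \cite{PS}, which contains MCP.

Some gaps remain. Theorem~\ref{thm:eth} does not exclude time $2^{O(n/\log n)}$ in $\R^3$, and it says nothing about three or four cliques. It also has no counterpart here for disk graphs, since our disk realization has room for only one hub. We do not know whether MCP on disk graphs can be solved in time $2^{O(n^{1-\eps})}$ for some $\eps>0$. Finally, the best possible approximation ratio in each of the two classes is at least $4/3$ by Corollary~\ref{cor:approx}, and its exact value is open.

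\begin{thebibliography}{99}

\bibitem{BBKMZ}
M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx and T.~C. van der Zanden.
A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs.
\emph{SIAM J. Comput.} 49:1291--1331, 2020.

\bibitem{dBK}
M.~de Berg and A.~Khosravi.
Optimal binary space partitions for segments in the plane.
\emph{Int. J. Comput. Geom. Appl.} 22:187--205, 2012.

\bibitem{BHK}
A.~Bj\"orklund, T.~Husfeldt and M.~Koivisto.
Set partitioning via inclusion-exclusion.
\emph{SIAM J. Comput.} 39:546--563, 2009.

\bibitem{Bonamy}
M.~Bonamy, \'E.~Bonnet, N.~Bousquet, P.~Charbit, P.~Giannopoulos, E.~J. Kim, P.~Rz\k{a}\.zewski, F.~Sikora and S.~Thomass\'e.
EPTAS and subexponential algorithm for maximum clique on disk and unit ball graphs.
\emph{J. ACM} 68(2), 2021. arXiv:2110.15419.

\bibitem{CRW}
V.~Capoyleas, G.~Rote and G.~Woeginger.
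Geometric clusterings.
\emph{J. Algorithms} 12:341--356, 1991.

\bibitem{CFFP}
M.~R. Cerioli, L.~Faria, T.~O. Ferreira and F.~Protti.
A note on maximum independent sets and minimum clique partitions in unit disk graphs and penny graphs: complexity and approximation.
\emph{RAIRO Theor. Inform. Appl.} 45:331--346, 2011.

\bibitem{DW}
V.~Dujmovi\'c and D.~R. Wood.
Stacks, queues and tracks: layouts of graph subdivisions.
\emph{Discrete Math. Theor. Comput. Sci.} 7:155--202, 2005.

\bibitem{DP}
A.~Dumitrescu and J.~Pach.
Minimum clique partition in unit disk graphs.
\emph{Graphs Combin.} 27:399--411, 2011.

\bibitem{FG}
T.~Feder and D.~Greene.
Optimal algorithms for approximate clustering.
In \emph{Proc. STOC}, 434--444, 1988.

\bibitem{FKKPZ}
H.~Fleischmann, K.~Karlov, Karthik C.~S., A.~Padaki and S.~Zharkov.
Inapproximability of maximum diameter clustering for few clusters.
arXiv:2312.02097, 2023.

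\bibitem{HR}
J.~Hagauer and G.~Rote.
Three-clustering of points in the plane.
\emph{Comput. Geom.} 8:87--95, 1997.

\bibitem{Hoffman}
A.~J. Hoffman.
On simple linear programming problems.
In \emph{Convexity}, Proc. Sympos. Pure Math. 7, 317--327, 1963.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.} 63:512--530, 2001.

\bibitem{KPS}
T.~Koana, N.~Purohit and K.~Simonov.
Subexponential algorithms for clique cover on unit disk and unit ball graphs.
arXiv:2410.03609, 2024.

\bibitem{PS}
I.~A. Pirwani and M.~R. Salavatipour.
A weakly robust PTAS for minimum clique partition in unit disk graphs.
\emph{Algorithmica} 62:1050--1072, 2012. arXiv:0904.2203.

\end{thebibliography}
\end{document}
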